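\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Harmonic measure and the size of the bubbles]
{Harmonic measure, uniform densities, and the size of the bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic measure, champagne subdomains, uniform densities, sampling and interpolation}
\subjclass{30C85, 31A15, 30H20, 60J65}

\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{abstract}
We sharpen the two theorems of Ortega-Cerd\`a and Seip on harmonic
measure in ``champagne subdomains'' of the unit disk. We obtain (I) the
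rate at which the harmonic measure of the exterior boundary decays, with
the uniform densities as constants, and (II) the exact range of radii of
the bubbles for which harmonic measure determines these densities. For
the lower density of a separated sequence, any radii tending to zero
will do, while for the upper density there is a threshold of triple
logarithmic size. We also remove the separation hypothesis from the
description of sampling sequences for Bergman spaces by harmonic
measure, again in the exact range of radii.
\end{abstract}
\maketitle

\section{Introduction}

Ortega-Cerd\`a and Seip \cite{OS} proved two theorems about the domains
that remain when many small disks, or ``bubbles'', are removed from the
unit disk $\D$. In this paper we turn the first of them into an
asymptotic estimate, and we find the range of validity of the second.

We write
\[
\rho(z,w)=\left|\frac{z-w}{1-\bar z w}\right|,\qquad
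D(z,r)=\{w\in\D:\ \rho(z,w)\le r\}.
\]
A \emph{sequence} $\Lambda$ will always consist of distinct points and
have no accumulation point in $\D$. It is \emph{separated} if the
distances $\rho(\lambda,\lambda')$ between its points are bounded away
from $0$, and \emph{uniformly dense} if in addition the disks
$D(\lambda,r)$ cover $\D$ for some $r<1$. The uniform densities
\cite{Seip93} of a separated sequence are
\begin{align*}
D^-(\Lambda)&=\liminf_{r\to1}\inf_{z\in\D}
\frac{\sum_{\rho(\lambda,z)<r}(1-\rho(\lambda,z))}{\log\frac1{1-r}},\\
D^+(\Lambda)&=\limsup_{r\to1}\sup_{z\in\D}
\frac{\sum_{\rho(\lambda,z)<r}(1-\rho(\lambda,z))}{\log\frac1{1-r}}.
\end{align*}
By $\omega(z,\partial\D,\Omega)$ we denote the harmonic measure of the
unit circle in $\Omega$, evaluated at $z$.

The first theorem of \cite{OS} answers a question of Akeroyd \cite{Ak}.
For a uniformly dense $\Lambda$ and disjoint bubbles
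$D(\lambda,\varphi(|\lambda|))$ with $\varphi$ nonincreasing, it asserts
that $\partial\D$ has positive harmonic measure precisely when
\begin{equation}\label{I}
I(r)=\int_0^r\frac{dt}{(1-t)\log(1/\varphi(t))}
\end{equation}
is bounded. The second theorem was inspired by work of Garnett, Gehring,
and Jones \cite{GGJ}. One puts a bubble of radius $\delta=1-r$ at each
point of a separated sequence with $1/2<\rho(\lambda,z)<r$. The extreme
values of $\log(1/\omega)$, as the base point $z$ varies, then give
$D^-(\Lambda)$ and $D^+(\Lambda)$ in the limit $r\to1$. Of the four
inequalities involved, two are proved in \cite{OS} for arbitrary radii
$\delta(r)\to0$, after a normalization. The proofs of the other two
require a fast enough decay of $\delta(r)$. This leaves two problems:
\begin{itemize}
\item[(I)] Find the rate at which the harmonic measure decays when
$I(r)$ is unbounded.
\item[(II)] Find the radii $\delta(r)$, and the sequences, for which
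harmonic measure determines the uniform densities.
\end{itemize}

Theorem~\ref{rate} deals with (I): the ratio of $\log(1/\omega)$ to
$I(r)$ lies asymptotically between $D^-(\Lambda)$ and $D^+(\Lambda)$.

The natural guess concerning (II) is that $\delta(r)\to0$ is all that is
needed. This is true for the lower density of separated sequences
(Theorem~\ref{lower}). It is false for the upper density, where the
borderline is
\[
\delta(r)=(1-r)^{\kappa/\log\log\log\frac1{1-r}};
\]
Theorem~\ref{upper} gives a necessary and sufficient condition, and the
exact size of the possible loss. Theorem~\ref{lower} also shows that, for
the lower density, separation can be dropped if and only if
\begin{equation}\label{wall}
\int_{1/2}^1\frac{dr}{\delta(r)\,(1-r)\log^2\frac1{1-r}}=\infty .
\end{equation}
In particular, for the original radii $\delta(r)=1-r$, harmonic measure
describes all sampling sequences for the Bergman spaces $A^{-\alpha}$,
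separated or not.

The first theorem of \cite{OS} has been extended to more general
configurations by Gardiner and Ghergu \cite{GG} in higher dimensions and
by Pres \cite{Pres} in the disk. Hansen and Netuka \cite{HN} determined
how small an unavoidable family of bubbles can be. These results concern
whether the harmonic measure vanishes. They give no decay rates, and they
neither contain nor follow from Theorem~\ref{rate}. We know of no earlier
improvement of the second theorem of \cite{OS}.

Our proofs use some familiar ideas. That small holes act like a potential
proportional to their capacity is classical; see Rauch and Taylor
\cite{RT}. Iteration by the Markov property is already used in \cite{OS}.
Lemma~\ref{flow} starts from the usual logarithmic transformation of a
positive harmonic function, and Lemma~\ref{square} rests on a square
function estimate of the kind known from ergodic theory \cite{JKRW}.

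We use $A\lesssim B$ for $A\le CB$ and $A\simeq B$ for
$A\lesssim B\lesssim A$. Throughout the paper,
\[
T=\log\frac1{1-r},\qquad L=\log\frac1\delta .
\]

\section{Decay of the harmonic measure of the exterior boundary}

Let $\Lambda$ be separated, and let $\varphi:[0,1)\to(0,1)$ be
nonincreasing with $\varphi(t)\to0$ as $t\to1$. Suppose that the disks
$D(\lambda,\varphi(|\lambda|))$ are pairwise disjoint and do not contain
$0$, and put
\[
\Omega_r=\D\setminus\bigcup_{|\lambda|<r}D(\lambda,\varphi(|\lambda|)).
\]

\begin{theorem}\label{rate}
For every $\eta>0$ there is a constant $C$ such that, for all $r<1$,
\[
(D^-(\Lambda)-\eta)I(r)-C\le\log\frac1{\omega(0,\partial\D,\Omega_r)}
\le(D^+(\Lambda)+\eta)I(r)+C .
\]
\end{theorem}

Uniformly dense sequences have positive lower density, so the criterion
of \cite{OS} is recovered by letting $r\to1$. If both densities equal $D$
and $I(r)\to\infty$, we get the asymptotic formula
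\[
\omega(0,\partial\D,\Omega_r)=\exp\bigl(-(D+o(1))I(r)\bigr).
\]
For $\varphi(t)=c(1-t)^\gamma$, say, the harmonic measure is
$T^{-D/\gamma+o(1)}$.

We first express the densities in terms of Brownian motion. Put
\begin{gather*}
g(z,w)=\log\frac1{\rho(z,w)},\qquad R_z(w)=\log\frac1{1-\rho(z,w)},\\
\LL=\frac{(1-|z|^2)^2}4\Delta,\qquad
d\mu=\frac{2\,dx\,dy}{\pi(1-|z|^2)^2}.
\end{gather*}
The function $R_z$ is $1$-Lipschitz for the hyperbolic metric
$2|dz|/(1-|z|^2)$. Let $B_t$ be the diffusion generated by $\LL$. It is a
M\"obius invariant time change of planar Brownian motion, and the
harmonic measure of $\partial\D$ is the probability that it never meets a
bubble. For bounded $F\ge0$ we have
\[
GF(z):=\int g(z,w)F(w)\,d\mu(w)=\EE_z\int_0^\infty F(B_t)\,dt .
\]
We write $G_TF(z)$ for the same integral taken over $\{R_z<T\}$, and
$A_T(F)=\int_0^TF(B_t)\,dt$. A computation gives $G_T1=T+O(1)$.

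The function $q=-\log(1-\rho(z,\cdot)^2)$ satisfies $\LL q=1$, its
hyperbolic gradient has length at most $1$, and $0\le R_z-q\le\log2$.
Hence $M_t=q(B_t)-q(B_0)-t$ is a martingale with quadratic variation at
most $2t$. For $0<\eta\le1/2$ put $Z=1+\sup_t(|M_t|-\eta t)$. The
exponential martingale inequality gives $\PP(Z>1+s)\le2e^{-\eta s}$. If
$B_0\in D(z,1/4)$, we therefore have
\begin{equation}\label{speed}
|R_z(B_t)-t|\le\eta t+Z\quad(t\ge0),\qquad
\EE e^{\theta Z}\le e^{5\theta/\eta}\quad(0\le\theta\le\eta/2).
\end{equation}
In particular, the sets $[0,T]$ and $\{t:R_z(B_t)<T\}$ differ by a set of
measure $\lesssim\eta T+Z$. Since $\eta$ is arbitrary,
$G_TF(z)=\EE_zA_T(F)+o(T)$ uniformly in $z$. By the Markov property,
$\inf_z\EE_zA_T(F)$ is superadditive in $T$ and $\sup_z\EE_zA_T(F)$ is
subadditive. So the limits
\[
D^-(F)=\lim_{T\to\infty}\inf_z\frac{\EE_zA_T(F)}T,\qquad
D^+(F)=\lim_{T\to\infty}\sup_z\frac{\EE_zA_T(F)}T
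\]
exist, and they may also be computed from $G_TF$.

By a \emph{kernel} we mean a bounded nonnegative radial function $K$ with
compact support in $\D$. For a measure $\nu$ with
$\sup_z\nu(D(z,1/2))<\infty$, put
$K\star\nu(z)=\int K(\rho(z,w))\,d\nu(w)$, and write $K\star F$ when
$\nu=F\mu$. Then, uniformly in $z$ and $T$,
\begin{equation}\label{mean}
G_T(K\star\nu)(z)=\Bigl(\int K\,d\mu\Bigr)
\int_{1/2<\rho(z,w)<r}g(z,w)\,d\nu(w)+O(1).
\end{equation}
Indeed, by the mean value property, a point $w$ contributes equally to
the two sides unless it is within bounded hyperbolic distance of $z$ or
of the circle $R_z=T$, and such points contribute $O(1)$ in all. For
$\nu=F\mu$, the last integral is $G_TF(z)+O(1)$. For the counting measure
$\nu_\Lambda$ of a separated sequence, it is
$\sum_{\rho(\lambda,z)<r}(1-\rho(\lambda,z))+O(1)$. Thus
\begin{equation}\label{same}
D^\pm(K\star\nu_\Lambda)=D^\pm(\Lambda),\quad D^\pm(K\star F)=D^\pm(F)
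\quad\text{if }\int K\,d\mu=1,
\end{equation}
and the $\liminf$ and $\limsup$ defining $D^\pm(\Lambda)$ are limits.

The following lemma replaces the bubbles by a potential.

\begin{lemma}\label{FK}
Let $\Lambda$ be separated and $0<\eta<1/10$. There exist
$\sigma\in(0,\eta)$, $\delta_0>0$, and a smooth kernel $\psi$ supported
in $D(0,\sigma)$ with $\int\psi\,d\mu=1$, such that the disks
$D(\lambda,\sigma)$ are disjoint and the following holds. Let
$X\subset\Lambda$ be finite, let $0<\delta_\lambda\le\delta_0$, and put
\[
u=\omega\Bigl(\cdot,\partial\D,
\D\setminus\bigcup_{\lambda\in X}D(\lambda,\delta_\lambda)\Bigr),\qquad
V=\sum_{\lambda\in X}\frac{\psi(\rho(\cdot,\lambda))}{\log(1/\delta_\lambda)} .
\]
Then, for $w$ outside the disks $D(\lambda,\sigma)$, $\lambda\in X$,
\[
\EE_we^{-(1+\eta)\int_0^\infty V(B_t)dt}\le u(w)\le
\EE_we^{-(1-\eta)\int_0^\infty V(B_t)dt}.
\]
\end{lemma}

\begin{proof}
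Fix $\sigma_0$ so that the disks $D(\lambda,\sigma_0)$ are disjoint. Let
$\sigma<\sigma_0/2$, and choose $\psi$ to be positive on $D(0,\sigma/2)$.
We will modify $u$ in each disk $D(\lambda,\sigma)$, $\lambda\in X$. We
may assume that $\lambda=0$ and $\delta=\delta_\lambda<\sigma/8$. Since
$u$ vanishes on $|z|=\delta$, we have
\[
u(z)=m\log\frac{|z|}\delta+h(z)-h(\delta^2/\bar z),\qquad
h(z)=\sum_{n\ne0}c_n|z|^{|n|}e^{in\arg z}
\]
for $\delta<|z|\le\sigma_0$. On $|z|=\sigma_0$ the function $u$ is
positive, so $m>0$ and its Fourier coefficients are bounded by its mean
$m\log(\sigma_0/\delta)\le mL$. Hence $|c_n|\le2mL\sigma_0^{-|n|}$, and
$|h(z)|\le8mL|z|/\sigma_0$ for $|z|\le\sigma_0/2$.

Take a smooth $\xi$ that is $0$ for $|z|\le\sigma/4$ and $1$ for
$|z|\ge\sigma/2$, and replace $u$ in $D(0,\sigma)$ by
\[
\tilde u(z)=m(L-G\psi(z))+h(z)-\xi(z)h(\delta^2/\bar z).
\]
The two formulas agree for $\sigma\le|z|\le\sigma_0$, because there
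$G\psi=\log(1/|z|)$. In $D(0,\sigma)$ we have
$\tilde u=mL(1+O(\sigma/\sigma_0)+O_\sigma(1/L))$. Moreover,
$\LL\tilde u-m\psi$ vanishes outside $\sigma/4\le|z|\le\sigma/2$, and in
this annulus it is $O_\sigma(mL\delta^2)$ while $\psi$ is bounded below.
Choosing first $\sigma$ and then $\delta_0$ small, we obtain a smooth
positive function $\tilde u$ on $\D$, tending to $1$ at $\partial\D$,
such that
\[
\LL\tilde u=\tilde V\tilde u,\qquad(1-\eta)V\le\tilde V\le(1+\eta)V .
\]
Then $\tilde u(B_t)\exp(-A_t(\tilde V))$ is a bounded martingale, and we
let $t\to\infty$.
\end{proof}

Given $\Lambda$ and $\eta$, we put $f=\psi\star\nu_\Lambda$ and
$A_T=A_T(f)$, and we abbreviate $D^\pm=D^\pm(\Lambda)=D^\pm(f)$. Constants
may now depend on $\Lambda$ and $\eta$. If $\rho(\lambda,z)>1/2$ for all
$\lambda\in X$, then Lemma~\ref{FK}, Jensen's inequality, and the mean
value property give
\begin{equation}\label{jensen}
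\log\frac1{u(z)}\le(1+\eta)GV(z)
=(1+\eta)\sum_{\lambda\in X}\frac{g(z,\lambda)}{\log(1/\delta_\lambda)} .
\end{equation}
The estimates in the opposite direction come from the next lemma.

\begin{lemma}\label{blocks}
There is an $\eps_0>0$ such that the following holds for every
nonincreasing function $\eps:[0,\infty)\to[0,\eps_0]$ with compact
support.

\textup{(a)} For every $w\in\D$,
\[
\EE_we^{-\int_0^\infty\eps(t)f(B_t)dt}\le
\exp\Bigl(-(D^--\eta)\int_0^\infty\eps(t)\,dt+C\eps(0)\Bigr).
\]

\textup{(b)} Let $z\in\D$, and let $u$ be as in Lemma~\ref{FK}, where $X$
consists of the $\lambda\in\Lambda$ with $\rho(\lambda,z)>1/2$ and
$\eps(R_z(\lambda))>0$, and
$\log(1/\delta_\lambda)=1/\eps(R_z(\lambda))$. Then, for $w\in D(z,1/4)$,
\[
u(w)\le e^{C\eps(0)}
\Bigl(\EE_we^{-\int_0^\infty\eps((1+\eta)t)f(B_t)dt}\Bigr)^{1-\eta}.
\]
\end{lemma}

\begin{proof}
In (a) we may assume that $D^->\eta$. Choose $t_0$ so that
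$\EE_wA_{t_0}\ge(D^--\eta/2)t_0$ for all $w$. Since
$A_{t_0}\le t_0\|f\|_\infty$ and $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get
\[
\EE_we^{-\theta A_{t_0}}\le e^{-\theta(D^--\eta)t_0},\qquad0\le\theta\le\eps_0,
\]
if $\eps_0$ is small. On $[(j-1)t_0,jt_0]$ we have $\eps\ge\eps(jt_0)$.
Now (a) follows from the Markov property and the inequality
$t_0\sum_{j\ge1}\eps(jt_0)\ge\int\eps-t_0\eps(0)$.

For (b), note that $V\ge\eps(R_z+1)f$ wherever $R_z\ge2$. By
\eqref{speed}, it follows that
$V(B_t)\ge\eps((1+\eta)t+2Z)f(B_t)$ for $t\ge6Z$. Shifting the argument
of $\eps$ by $2Z$ lowers its integral by at most $2Z\eps(0)$, so
\[
\int_0^\infty V(B_t)\,dt\ge\int_0^\infty\eps((1+\eta)t)f(B_t)\,dt
-8\|f\|_\infty\eps(0)Z .
\]
We insert this in Lemma~\ref{FK}, apply H\"older's inequality with
exponents $1/(1-\eta)$ and $1/\eta$, and use the second part of
\eqref{speed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
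We may assume that $r$ is close to $1$. Put
$\eps(t)=1/\log(1/\varphi(1-e^{-t}))$, so that $I(r)=\int_0^T\eps$.
Shrinking or deleting bubbles increases the harmonic measure. We may thus
apply Lemma~\ref{blocks} with $z=w=0$ to
$\min(\eps,\eps_0)\one_{[0,T)}$, whose integral is $I(r)+O(1)$. For
$\eta<D^-$ this gives
\[
\log\frac1{\omega(0,\partial\D,\Omega_r)}\ge
\frac{1-\eta}{1+\eta}(D^--\eta)I(r)-C ,
\]
which proves the left inequality, $\eta$ being arbitrary.

For the right inequality, let $Y$ be the union of the finitely many
bubbles with $|\lambda|\le1/2$ or $\varphi(|\lambda|)>\delta_0$. Let
$u_r$ and $v_r$ be the harmonic measures of $\partial\D$ in $\Omega_r$
and $\Omega_r\cup Y$. We have
\[
\sum_{|\lambda|>1/2,\ R_0(\lambda)<t}g(0,\lambda)\le(D^++\eta)t+C
\]
for all $t$. So \eqref{jensen} and summation by parts give
\[
\log\frac1{v_r(0)}\le(1+\eta)(D^++\eta)I(r)+C .
\]
It remains to see that $u_r(0)\gtrsim v_r(0)$. Let $\Gamma$ be a compact
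subset of the domain $\Omega_1$, consisting of $0$ and of a circle around
each bubble of $Y$ that encloses no other bubble. Put $M=\max_\Gamma v_r$.
Then $v_r\le M$ on $Y$, so $v_r-u_r$ is at most $M$ times the probability
of hitting $Y$. On $\Gamma$ this probability is at most some $c<1$. Hence
$u_r\ge(1-c)M$ at a point of $\Gamma$, and Harnack's inequality in
$\Omega_1$ gives $u_r(0)\gtrsim M\ge v_r(0)$.
\end{proof}

\section{Lower and upper harmonic densities}

For an arbitrary sequence $\Lambda$ and $0<\delta<1/5$, we define
\[
\Omega(z,r,\delta)=\D\setminus\bigcup_{1/2<\rho(\lambda,z)<r}D(\lambda,\delta),
\qquad
H(z,r,\delta)=\frac LT\,\log\frac1{\omega(z,\partial\D,\Omega(z,r,\delta))}.
\]
The bubbles are allowed to overlap. From now on, $\delta(r)$ denotes a
positive nonincreasing function that tends to $0$ as $r\to1$. We set
\[
D^-_\delta(\Lambda)=\liminf_{r\to1}\inf_{z\in\D}H(z,r,\delta(r)),\qquad
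D^+_\delta(\Lambda)=\limsup_{r\to1}\sup_{\lambda\in\Lambda}H(\lambda,r,\delta(r)).
\]
The second theorem of \cite{OS} says that $D^\pm_\delta(\Lambda)=D^\pm(\Lambda)$
when $\Lambda$ is separated and $\delta(r)=1-r$. The inequalities proved
there for general $\delta(r)$ are $D^-_\delta\ge D^-$ and
$D^+_\delta\le D^+$.

For a sequence that need not be separated, the appropriate lower density
is
\[
D_*(\Lambda)=\sup\{D^-(\Lambda'):\ \Lambda'\subset\Lambda,\ \Lambda'\text{ separated}\}.
\]

\begin{theorem}\label{lower}
\textup{(a)} If $\Lambda$ is separated, then
$\inf_zH(z,r,\delta)\to D^-(\Lambda)$ as $r\to1$ and $\delta\to0$
independently of each other. In particular,
$D^-_\delta(\Lambda)=D^-(\Lambda)$ for every function $\delta(r)$.

\textup{(b)} If \eqref{wall} holds, then
$D^-_\delta(\Lambda)=D_*(\Lambda)$ for every sequence $\Lambda$.

\textup{(c)} If \eqref{wall} fails, then for every $\alpha>0$ there is a
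sequence with $D_*(\Lambda)<\alpha$ and $D^-_\delta(\Lambda)=\infty$.
\end{theorem}

Condition \eqref{wall} reads $\int^\infty dT/(T^2\delta)=\infty$. For
$\delta=T^{-\gamma}$ it holds exactly when $\gamma\ge1$.

The upper density is governed by the number
\[
\kappa=\inf\Bigl\{t>0:\ \int_1^\infty e^{-tT/L}\,\frac{dT}T<\infty\Bigr\}
\in[0,\infty],
\]
where $L=\log(1/\delta(r))$ is regarded as a function of $T$ and
$\inf\emptyset=\infty$.

\begin{theorem}\label{upper}
\textup{(a)} Every separated sequence satisfies
\[
\min\{D^+(\Lambda),\,D^-(\Lambda)+\kappa\}\le D^+_\delta(\Lambda)\le D^+(\Lambda).
\]

\textup{(b)} If $\kappa<\infty$ and $0<\alpha<\beta$, then there is a
uniformly dense sequence with $D^-(\Lambda)=\alpha$, $D^+(\Lambda)=\beta$,
and $D^+_\delta(\Lambda)=\min\{\beta,\alpha+\kappa\}$.

Consequently, $D^+_\delta=D^+$ for all separated sequences if and only if
$\kappa=\infty$.
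\end{theorem}

For $L=cT/\log\log T$ we have $\kappa=c$, which is the borderline
mentioned in the introduction. For $\delta=1/T$ we have $\kappa=0$, and
then $D^+_\delta$ can collapse to the lower density.

To interpret these theorems, let $A^{-\alpha}$, $\alpha>0$, be the space
of analytic functions $h$ on $\D$ for which $(1-|z|^2)^\alpha|h(z)|$ is
bounded. A sequence is \emph{sampling} if the supremum of this quantity
over $\D$ is at most a constant times its supremum over $\Lambda$. It is
\emph{interpolating} if $(1-|\lambda|^2)^\alpha h(\lambda)$,
$\lambda\in\Lambda$, runs through all bounded sequences. The following
result is due to Seip \cite{Seip93}.

\begin{theoremA}
A sequence $\Lambda$ is sampling for $A^{-\alpha}$ if and only if
$D_*(\Lambda)>\alpha$. It is interpolating for $A^{-\alpha}$ if and only
if it is separated and $D^+(\Lambda)<\alpha$.
\end{theoremA}

Combining it with Theorems~\ref{lower} and~\ref{upper}, we get at once:

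\begin{corollary}
Fix $\alpha>0$. The condition $D^-_\delta(\Lambda)>\alpha$ characterizes
the sampling sequences for $A^{-\alpha}$, among all sequences, if and
only if \eqref{wall} holds. The condition $D^+_\delta(\Lambda)<\alpha$
characterizes the interpolating sequences for $A^{-\alpha}$, among the
separated ones, if and only if $\kappa\ge\alpha$.
\end{corollary}

\section{Bubbles that are not separated}

For Theorem~\ref{lower}(b) we need a version of \eqref{jensen} without
separation. The only obstruction comes from places where there are enough
bubbles to form a wall.

\begin{lemma}\label{flow}
There are absolute constants $c_0,c,C>0$ with the following property. Let
$0<\delta<c$, let $X$ be a finite subset of $\{1/3<|z|<1\}$, and put
$n(z)=\#(X\cap D(z,1/2))$,
\[
S=\sum_{\lambda\in X}g(0,\lambda),\qquad
S^*=\int_{|z|>1/5,\ n(z)>c_0/\delta}g(0,z)\,d\mu(z).
\]
If $S^*\le c$, then
\[
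\log\frac1{\omega(0,\partial\D,\D\setminus\bigcup_{\lambda\in X}D(\lambda,\delta))}
\le\bigl(1+CL^{-1/2}+CS^*\bigr)\frac SL .
\]
\end{lemma}

\begin{proof}
We write $z=e^{-y+ix}$, so that $y=g(0,z)$. Gradients, and integrals with
no indicated measure, refer to the flat cylinder with coordinates
$(x,y)$. The disks $D(\lambda,1/10)$, $\lambda\in X$, lie in
$\{|z|>1/5\}$, where $y<2$ and $dx\,dy/y\simeq g(0,\cdot)\,d\mu$. For
$\sigma\le1/10$, the disk $D(\lambda,\sigma)$ has diameter
$\simeq\sigma g(0,\lambda)$, and $y\simeq g(0,\lambda)$ on it.

Call $\lambda\in X$ \emph{light} if $D(\lambda,1/10)$ contains at most
$L^4$ points of $X$, \emph{crowded} if it contains more than
$c_0/\delta$, and \emph{heavy} otherwise. Let $U_1$ and $U_2$ be the
unions of the disks $D(\lambda,1/10)$ over the heavy and the crowded
points, respectively. Then $n>L^4$ on $U_1$ and $n>c_0/\delta$ on $U_2$.
By superharmonicity, $\int n\,g(0,\cdot)\,d\mu\lesssim S$. Hence
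\begin{equation}\label{small}
\int_{U_1}\frac1y\lesssim\frac S{L^4},\qquad
\int_{U_2}\frac1y\lesssim S^*\lesssim\delta S .
\end{equation}
Put $\sigma_\lambda=L^{-6}$ for light points and $\sigma_\lambda=4\delta$
for heavy points, and let $N$ be the union of the corresponding disks
$D(\lambda,\sigma_\lambda)$.

We first construct a flow that avoids $N$. Let $\ell_j=2\pi2^{-j}$,
$j\ge0$, and consider the squares $Q=\Delta\times[\ell_j,2\ell_j]$, where
$\Delta$ is a dyadic arc of length $\ell_j$. Each square can be covered
by a bounded number of sets of $\rho$-diameter $1/10$. The sum of the
$\sigma_\lambda$ over the disks meeting $Q$ is therefore
$\lesssim L^{-2}+c_0$, with a constant independent of $c_0$. We fix $c_0$
so that, for small $\delta$, both coordinate projections of $N\cap Q$
have length at most $\ell_j/10$.

Let $P_j$ be the projection of $N\cap\{\ell_j\le y\le4\ell_j\}$ on the
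$x$-axis. It occupies at most half of each dyadic arc $\Delta$ of length
$\ell_j$. Let $F_j$ be the Lipschitz function that fixes the endpoints of
these arcs and satisfies
$F_j'=\ell_j|\Delta\setminus P_j|^{-1}\one_{\Delta\setminus P_j}$ on
$\Delta$. For $Q$ as above, let $h_Q$ increase from $0$ to $1$ on
$[\ell_j,2\ell_j]$, with derivative zero on the projection of $N\cap Q$
on the $y$-axis and constant off it. Define
\[
\Xi(x,y)=h_Q(y)F_j(x)+(1-h_Q(y))F_{j+1}(x)\quad\text{on }Q,
\]
and $\Xi=x$ for $y\ge4\pi$. These definitions match along the horizontal
sides of the squares, and $\Xi=x$ on the vertical sides. So $\Xi-x$ is a
Lipschitz function with compact support in the open cylinder. Put
\[
J=(-\partial_y\Xi,\partial_x\Xi),\qquad\mathbf e=\nabla y=(0,1).
\]
The field $J$ is divergence free and bounded by an absolute constant, and
$J=0$ almost everywhere on $N$. On $\Delta$ we have
\[
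\sup_\Delta|F_i(x)-x|+\int_\Delta|F_i'-1|^2\,dx\lesssim|P_i\cap\Delta|,
\qquad i=j,\ j+1 .
\]
Since $|h_Q'|\le2/\ell_j$, summing over the squares gives
\begin{equation}\label{deflect}
\int\frac{|J-\mathbf e|^2}y\lesssim\sum_j|P_j|
\lesssim\sum_\lambda\sigma_\lambda g(0,\lambda)\lesssim\frac S{L^6}.
\end{equation}

Next we choose a weight. For light or heavy $\lambda$, let $\chi_\lambda$
be $0$ on $D(\lambda,2\delta)$, $1$ off $D(\lambda,\sigma_\lambda)$, and
linear in $\log\rho(\cdot,\lambda)$ in between. Let $\xi_\lambda$ be $0$
on $D(\lambda,1/20)$, $1$ off $D(\lambda,1/10)$, and linear in
$\rho(\cdot,\lambda)$ in between. With empty minima equal to $1$, put
\[
\chi=\min_{\text{light}}\chi_\lambda,\quad
\chi'=\min_{\text{heavy}}\chi_\lambda,\quad
a=\max\Bigl(\frac1L,\min_{\text{heavy}}\xi_\lambda\Bigr),\quad
b=\min_{\text{crowded}}\xi_\lambda,
\]
and $\Phi=ab\chi\chi'$, $p=y\Phi^2$. Then $a=1$ off $U_1$, $b=1$ off
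$U_2$, and $|\nabla a|+|\nabla b|\lesssim1/y$.

Let $u$ be the harmonic measure to be estimated. For $t>0$, the function
$W=\log\frac{1+t}{u+t}$ vanishes on $\partial\D$, takes values in
$[0,\log(1+1/t)]$, and has Laplacian $|\nabla W|^2$ off the bubbles. Both
$p$ and $bJ$ vanish on all the disks $D(\lambda,2\delta)$, so we may
alter $W$ inside them to make it smooth, keeping its bounds. Integration
by parts gives
\[
\int\bigl(p|\nabla W|^2+\nabla p\cdot\nabla W\bigr)=0,\qquad
\int J\cdot\nabla(b^2W)=2\pi W(0),
\]
where $W(0)$ is the value at $z=0$. There are no boundary terms in the
first identity, because $p=0$ for $y=0$ and $|\nabla W|=O(e^{-y})$ as
$y\to\infty$. We subtract the first identity from the second, complete
the square, and use \eqref{small}. Since $b^2J$ and $\nabla p$ vanish
almost everywhere on $\{p=0\}$, the result is
\begin{equation}\label{entropy}
2\pi W(0)\le\int_{p>0}\frac{|\nabla p-b^2J|^2}{4p}+CS^*\log(1+1/t).
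\end{equation}

To estimate this integral, we write
\[
\frac{\nabla p-b^2J}{2\sqrt p}=\sqrt y\,\nabla\Phi
+\frac{\Phi^2\mathbf e-b^2J}{2\sqrt y\,\Phi}.
\]
The modulus of the last term is at most $1/\sqrt y$ on $N$, at most
$CL/\sqrt y$ on $U_1\setminus N$, and at most $|J-\mathbf e|/\sqrt y$
elsewhere. We have
$\int_N1/y\lesssim\sum\sigma_\lambda^2g(0,\lambda)$. Together with
\eqref{small} and \eqref{deflect}, this shows that the square integral of
the last term is $\lesssim S/L^2$. For the first term we use
\[
|\nabla\Phi|\le|\nabla\chi|+a|\nabla\chi'|+|\nabla a|+|\nabla b| .
\]
Conformal invariance and the mean value property give
\[
\int y|\nabla\chi_\lambda|^2=\frac{2\pi g(0,\lambda)}{\log(\sigma_\lambda/2\delta)} .
\]
Hence $\int y|\nabla\chi|^2\le2\pi S/(L-6\log L-\log2)$. Since $a=1/L$
wherever $\nabla\chi'\ne0$, we also get
$\int ya^2|\nabla\chi'|^2\lesssim S/L^2$. By \eqref{small}, the same
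bound holds for $\int y(|\nabla a|^2+|\nabla b|^2)$. With $m=S/L$,
Minkowski's inequality and \eqref{entropy} now yield
\[
\log\frac{1+t}{u(0)+t}\le(1+CL^{-1/2})m+CS^*\log(1+1/t).
\]

Finally, take $t=e^{-2m}/L$. Then $\log(1+1/t)\le2m+\log2L$, and
$S^*\log2L\lesssim m/L$ by \eqref{small}. So the right-hand side is at
most $m'=(1+CL^{-1/2}+CS^*)m$, and $m'\le3m/2$ if $c$ is small. Thus
\[
u(0)\ge e^{-m'}\bigl(1-t(e^{m'}-1)\bigr),\qquad
t(e^{m'}-1)\le\frac{3m}{2L}e^{-m/2}\le\frac12 .
\]
We conclude that $\log(1/u(0))\le m'+3m/L$.
\end{proof}

\section{Proof of Theorem~\ref{lower}}

We begin with (a). For small $\delta$, \eqref{jensen} gives
\begin{equation}\label{Hupper}
H(z,r,\delta)\le\frac{1+\eta}T
\Bigl(\sum_{\rho(\lambda,z)<r}(1-\rho(\lambda,z))+C\Bigr).
\end{equation}
Lemma~\ref{blocks} with $\eps=L^{-1}\one_{[0,T)}$ gives
\[
H(z,r,\delta)\ge\frac{1-\eta}{1+\eta}(D^--\eta)-\frac CT .
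\]
The constants do not depend on $z$, $r$, or $\delta$. Since the $\liminf$
defining $D^-$ is a limit, (a) follows.

In the rest of this section we write $\delta_T$ for $\delta(r)$. We turn
to (b). Adding bubbles increases $H$, so (a) implies that
$D^-_\delta(\Lambda)\ge D_*(\Lambda)$. For the converse we may assume
that $D_*=D_*(\Lambda)$ is finite. Put
$T_j=1+\inf\{T:\delta_T\le2^{-j}\}$. Then $T_j\uparrow\infty$ and
$\delta_{T_j}\le2^{-j}$. The set where $2^{-j-1}<\delta_T\le2^{-j}$
contributes at most $2^{j+1}/(T_j-1)$ to $\int dT/(T^2\delta_T)$. So
\eqref{wall} implies that $\sum2^j/T_j=\infty$.

Let $\eta>0$ be small, let $M$ and $j_0$ be large, and choose $j_1$ so
that $\sum_{j=j_0}^{j_1}2^j/T_j\ge M$. Let $\Lambda'$ be a maximal subset
of $\Lambda$ whose mutual distances exceed $\delta_{T_{j_1}}$. Put
\[
n(z)=\#(\Lambda'\cap D(z,1/2)),\qquad E_j=\{n>c_02^{j-1}\}.
\]
Then $\sum_j2^j\one_{E_j}\lesssim n$ with an absolute constant.

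Choose points $z_N$ such that
\[
\frac1N\sum_{\lambda\in\Lambda',\ R_{z_N}(\lambda)<N}(1-\rho(\lambda,z_N))
\to D^-(\Lambda').
\]
For bounded $F\ge0$, let $\langle F\rangle$ be the limit of
$G_NF(z_N)/N$ along a fixed free ultrafilter. This mean is linear and
monotone, and $\langle1\rangle=1$. By \eqref{mean},
\[
\langle K\star\nu_{\Lambda'}\rangle\le D_*\int K\,d\mu,\qquad
\langle K\star F\rangle=\langle F\rangle\int K\,d\mu
\]
for every kernel $K$. It follows that
$\sum_j2^j\langle\one_{E_j}\rangle\lesssim\langle n\rangle\lesssim D_*$.
Hence there is a $j\in[j_0,j_1]$ with
$T_j\langle\one_{E_j}\rangle\lesssim D_*/M$.

Let $T=T_j$, and let $K$ equal $g(0,\cdot)$ on
$\{|w|>1/5,\ R_0(w)\le T+3\}$ and $0$ elsewhere. Then
$\int K\,d\mu\le T+C$. The last few constants are absolute. So if $M$ and
$j_0$ are large in terms of $\eta$ and $D_*$, the function
\[
T^{-1}K\star\nu_{\Lambda'}+\eta^{-1}K\star\one_{E_j}
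\]
has mean less than $D_*+\eta$. It is therefore less than $D_*+\eta$ at
some point $z$.

By the maximality of $\Lambda'$, the bubbles of $\Omega(z,r,\delta_T)$
are covered by the disks $D(\lambda,2\delta_T)$, where $\lambda$ runs
through
\[
X=\{\lambda\in\Lambda':\ \rho(\lambda,z)>1/3,\ R_z(\lambda)\le T+1\}.
\]
We move $z$ to the origin and apply Lemma~\ref{flow} with radius
$2\delta_T$. Since $c_0/(2\delta_T)\ge c_02^{j-1}$, we have
\[
S\le K\star\nu_{\Lambda'}(z)\le(D_*+\eta)T,\qquad
S^*\le K\star\one_{E_j}(z)\le\eta(D_*+\eta).
\]
Thus
\[
H(z,r,\delta_T)\le\bigl(1+CL^{-1/2}+C\eta(D_*+\eta)\bigr)(D_*+\eta).
\]
As $T\ge T_{j_0}$ is arbitrarily large and $\eta$ is arbitrarily small,
(b) is proved.

We finally prove (c). If \eqref{wall} fails, then
$\sum_k2^{-k}/\delta_{2^{k+4}}<\infty$ by monotonicity. Fix a large
$k_0$. For each $k\ge k_0$ and each positive odd multiple $n$ of $2^k$,
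place $\simeq e^n/\delta_{2^{k+4}}$ equally spaced points on the circle
$C_n=\{|w|=1-e^{-n}\}$, so that the disks of radius $\delta_{2^{k+4}}$
around them cover $C_n$. Let $\Lambda$ consist of all these points. At
most $N/2^k$ of the integers in $[1,N]$ are odd multiples of $2^k$.
Taking $z=0$ in the definition of the lower density, we therefore get
\[
D_*(\Lambda)\lesssim\sum_{k\ge k_0}2^{-k}/\delta_{2^{k+4}} ,
\]
and so $D_*(\Lambda)<\alpha$ when $k_0$ is large.

Now let $z\in\D$, and let $2^{k+3}\le T<2^{k+4}$ with $k$ large. Choose
an odd multiple $n$ of $2^k$ with $2^k\le n-R_0(z)\le3\cdot2^k$. Then
$T/16\le n-R_0(z)\le3T/8$, and $R_z\ge T/16-1$ on $C_n$. On the arc
\[
\Gamma=\{w\in C_n:\ |1-\bar wz|\le(1-|z|)e^{T/4}\}
\]
we have
\[
1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2}\ge e^{-7T/8}.
\]
So $\Gamma$ is covered by the bubbles of $\Omega(z,r,\delta_T)$. On
$C_n\setminus\Gamma$ we have $|w-z|\ge(1-|z|)e^{T/4}/2$. By the formula
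for the Poisson kernel, a Brownian motion started at $z$ first meets
$C_n$ outside $\Gamma$ with probability $\lesssim e^{-T/4}$. Hence
$H(z,r,\delta_T)\ge L(1/4-C/T)$ for all $z$, and
$D^-_\delta(\Lambda)=\infty$. \qed

\section{Proof of Theorem~\ref{upper}}

Put $s(T)=T/L$ and $s_k=\inf\{s(T):2^k\le T<2^{k+1}\}$. We have
\begin{equation}\label{kappa}
\kappa=\inf\Bigl\{t>0:\ \sum_ke^{-ts_k}<\infty\Bigr\}.
\end{equation}
Indeed, the series dominates $\int_1^\infty e^{-ts(T)}dT/T$. Conversely,
$L$ is nondecreasing, so $s\le(1+\eta)s(T)$ on $[T,(1+\eta)T]$.
Convergence of the integral for $t$ therefore implies convergence of the
series for $(1+\eta)t$, for every $\eta\in(0,1)$.

We return to the notation of Section 2. The next lemma provides starting
points from which the Brownian path is unlikely to encounter a density
below $D^+$.

\begin{lemma}\label{square}
Suppose that $\eta<D^+$, and put
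\[
p(T)=\inf_{f(w)>0}\PP_w\bigl(A_T\le(D^+-\eta)T\bigr).
\]
If the sequence $(T_k)$ has at most two terms in each interval
$[2^j,2^{j+1})$, then $\sum_kp(T_k)<\infty$.
\end{lemma}

\begin{proof}
It suffices to bound the finite partial sums. Let $N$ be much larger than
the $T_k$ involved, and start the motion at a point $z$ with
$\EE_zA_N\ge(D^+-\eta/4)N$. Put $F(t)=f(B_t)$ for $0\le t\le N$ and
$F(t)=0$ otherwise. Let $F^-_T(t)$ and $F^+_T(t)$ be the averages of $F$
over $[t-T,t]$ and $[t,t+T]$. The Fourier multiplier of
$F\mapsto F^+_T-F^-_T$ has modulus
\[
\frac{2(1-\cos T\xi)}{T|\xi|}\le\min\Bigl(T|\xi|,\frac4{T|\xi|}\Bigr).
\]
By Plancherel's theorem, every path therefore satisfies
\begin{equation}\label{planch}
\sum_k\int|F^+_{T_k}-F^-_{T_k}|^2\,dt\lesssim\int F^2\,dt\le\|f\|_\infty^2N .
\end{equation}

Fix $T=T_k$, and consider the compact set
\[
E=\{t\in[0,N]:\ F_T^-(t)\le D^+-\eta/2\}.
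\]
Working from right to left, we can cover $E$ by at most $N/T+1$ disjoint
intervals $(t-T,t]$ with $t\in E$. Hence
$\int_EF\le(D^+-\eta/2)(N+T)$. The set
\[
E'=\{t\in[0,N-T]\setminus E:\ F(t)>0\}
\]
thus satisfies
\[
\|f\|_\infty\,\EE_z|E'|\ge\EE_zA_N-(D^+-\eta/2)(N+T)-\|f\|_\infty T\ge\eta N/8 .
\]
The event $t\in E'$ depends only on the path up to time $t$. On this
event, by the Markov property, the conditional probability that
$F^+_T(t)\le D^+-\eta$ is at least $p(T)$. When both occur, we have
$|F^+_T(t)-F^-_T(t)|\ge\eta/2$. So
\[
\EE_z\int|F^+_T-F^-_T|^2\,dt\ge\frac{\eta^3N}{32\|f\|_\infty}\,p(T),
\]
and \eqref{planch} gives $\sum_kp(T_k)\lesssim(\|f\|_\infty/\eta)^3$.
\end{proof}

We now prove (a). The right inequality follows from \eqref{Hupper}. For
the left one we may assume that $D^+>0$, and also that $\kappa>0$, since
$D^+_\delta\ge D^-$ by Theorem~\ref{lower}(a). Let $\eta<D^+$ be small,
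and write $T'=T/(1+\eta)$.

Suppose that $f(w)>0$. Then $w\in D(\lambda,\sigma)$ for some
$\lambda\in\Lambda$. Let $u$ be the harmonic measure of $\partial\D$ in
$\Omega(\lambda,r,\delta)$. Harnack's inequality for $u$ and $1-u$ shows
that the hyperbolic gradient of $\log(1/u)$ on $D(\lambda,1/8)$ is
$\lesssim\min(u,1-u)/u\lesssim\log(1/u)$. As $\sigma<\eta$, it follows
that $\log(1/u(\lambda))\ge(1-C_0\eta)\log(1/u(w))$ with an absolute
constant $C_0$. Together with Lemma~\ref{blocks}(b), this gives
\begin{equation}\label{transfer}
H(\lambda,r,\delta)\ge\frac{(1-C_0\eta)(1-\eta)}{1+\eta}\cdot
\frac L{T'}\log\frac1{\EE_we^{-A_{T'}/L}}-\frac CT .
\end{equation}
Let $\mathcal B$ be the event $A_{T'}\le(D^+-\eta)T'$, and put
$m=(D^+-\eta)T'/L$. There are two cases.

Suppose first that $s(T)$ is bounded along a sequence $T_k$ with
$T_{k+1}\ge2T_k$. Along it, Lemma~\ref{square} provides points $w$ with
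$f(w)>0$ and $\PP_w(\mathcal B)\to0$. We have
\[
\EE_we^{-A_{T'}/L}\le e^{-m}\bigl(1+(e^m-1)\PP_w(\mathcal B)\bigr).
\]
Since $m$ is bounded, the logarithm in \eqref{transfer} is at least
$(1-o(1))m$. Letting $\eta\to0$, we get $D^+_\delta\ge D^+$.

Otherwise $s(T)\to\infty$. Let $0<t<\kappa$, and choose
$T_k\in[2^k,2^{k+1})$ with $s(T_k)\le s_k+1$. Then
$\sum e^{-ts(T_k)}=\infty$ by \eqref{kappa}, whereas $\sum p(T_k')<\infty$.
For infinitely many $T=T_k$ there is consequently a point $w$ with
$f(w)>0$ and $\PP_w(\mathcal B)<e^{-tT/L}$. By H\"older's inequality and
Lemma~\ref{blocks}(a),
\begin{align*}
\EE_we^{-A_{T'}/L}
&\le e^{-m}+\PP_w(\mathcal B)^{1-\eta}\bigl(\EE_we^{-A_{T'}/(\eta L)}\bigr)^\eta\\
&\le e^{-m}+C\exp\bigl(-((1-\eta)t+D^--\eta)T'/L\bigr).
\end{align*}
We insert this in \eqref{transfer} and recall that $T'/L\to\infty$.
Letting $\eta\to0$ and then $t\to\kappa$, we obtain (a).

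For (b) we will use an approximation theorem of Seip \cite{Seip95}, in
the form in which it is quoted in \cite{OS}.

\begin{theoremB}
If $\Psi$ is subharmonic in $\D$ and $\LL\Psi\simeq1$, then there is an
analytic function $h$ whose zeros form a uniformly dense sequence
$\Lambda$ and which satisfies
$|h(z)|\simeq\rho(z,\Lambda)e^{\Psi(z)}$ in $\D$.
\end{theoremB}

The plan is to make long channels of low density, rare enough to be
compatible with a large upper density, but within reach of the Brownian
motion at every scale. We work in the upper half-plane. There
$\LL=y^2\Delta$, and $\log\im B_t$ is a Brownian motion with drift $-1$
and variance $2t$.

Assume that $\kappa<\infty$. By \eqref{kappa}, $s_k\to\infty$, and a
diagonal argument yields $t_k\to\kappa$ such that the numbers
$q_k=e^{-t_ks_k}$ are summable. Choose $\eta_k\to0$ and $k_0$ so that
$0<\eta_k<1/10$ and
\[
\sum_{k\ge k_0}q_k/\eta_k^2\le1/40 .
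\]
A \emph{level of order $k$} is a number $y_0=\exp(n\eta_k2^k)$,
$n\in\mathbb Z$. A \emph{channel of order $k$} is a rectangle
\[
\{x+iy:\ |x-x_0|<y_0/\eta_k,\ \ y_0e^{-2^{k+2}}<y<y_0\},
\]
where $y_0$ is a level of order $k$ and $x_0$ is an odd multiple of
$y_0/q_k$. Let $E$ be the complement of the union of all channels of
order $k\ge k_0$.

A horizontal line meets channels of order $k$ from at most $5/\eta_k$
levels. Because the multiples are odd, the channels from one level occupy
length at most $8Xq_k/\eta_k$ in any segment $|x|\le X$ of the line. So
$E$ contains at least half of each such segment. For fixed $y$, the
distance $\rho(i,x+iy)$ is an increasing function of $|x|$. Hence
$G_T\one_E(i)\ge G_T1(i)/2$, and $D^+(\one_E)\ge1/2$. Take a smooth
kernel $K$ of integral $1$ supported in $D(0,1/10)$, and put
\[
F=\alpha+\frac{\beta-\alpha}{D^+(\one_E)}\,K\star\one_E .
\]
Then $\alpha\le F\le2\beta$, and $D^+(F)=\beta$ by \eqref{same}.

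For a channel of order $k$, put $w_0=x_0+iy_0/10$. We claim that, as
$k\to\infty$,
\begin{equation}\label{channel}
\EE_wA_T(F)\le(\alpha+o(1))T\quad\text{for }w\in D(w_0,1/2),\ \ 2^k\le T\le2^{k+1}.
\end{equation}
Indeed, $F=\alpha$ on the rectangle where $|x-x_0|<y_0/(2\eta_k)$ and
$2y_0e^{-2^{k+2}}<y<y_0/2$. The probability that the path ever leaves the
corresponding vertical strip is $O(\eta_k)$. At time $t\le T$, it is
above the rectangle with probability at most $e^{-t/4}$, and below it
with probability $O(2^{-k})$ by Chebyshev's inequality. This proves
\eqref{channel}. In particular, $D^-(F)=\alpha$.

Let $h$ and $\Lambda$ be given by Theorem B for a solution of
$\LL\Psi=F$. Fix $\eta$, and let $\psi$ and $f$ be associated with
$\Lambda$ as in Section 2. With $\psi_\lambda=\psi(\rho(\cdot,\lambda))$,
the function
\[
\log|h|-\Psi+\sum_{\lambda\in\Lambda}\bigl(g(\cdot,\lambda)-G\psi_\lambda\bigr)
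\]
is smooth and bounded, and $\LL$ maps it to $f-F$. Dynkin's formula gives
$\EE_wA_T(f)=\EE_wA_T(F)+O(1)$ uniformly in $w$ and $T$. Thus
$D^-(\Lambda)=\alpha$, $D^+(\Lambda)=\beta$, and \eqref{channel} holds
for $f$ as well. In view of (a), it remains to show that
$D^+_\delta(\Lambda)\le\alpha+\kappa$.

Let $z$ be any point, and let $2^k\le T<2^{k+1}$ with $k$ large. The
disks $D(\lambda,\sigma)$ with $\rho(\lambda,z)<r$ lie in
$U=\{y>e^{-T-2}\im z\}$. Put $\theta=(1+\eta)/L$ and
\[
v(w)=\EE_w\exp\Bigl(-\theta\int_0^\infty(f\one_U)(B_t)\,dt\Bigr).
\]
By Lemma~\ref{FK}, $\omega(z,\partial\D,\Omega(z,r,\delta))\ge v(z)$. Let
$y_0$ be the largest level of order $k$ for which $y^*=y_0/q_k$ is at
most $\im z$. We estimate $v(z)$ in three steps.

First, the time needed to reach the line $y=y^*$ from $z$ has mean
$\log(\im z/y^*)\le\eta_k2^k$. The strong Markov property and Jensen's
inequality give
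\[
v(z)\ge e^{-\theta\|f\|_\infty\eta_kT}\inf_{\im w=y^*}v(w).
\]

Second, let $\im w=y^*$, and choose the channel with level $y_0$ whose
$x_0$ is closest to the real part of $w$. Then
$|w-\bar w_0|^2\le3(y^*)^2$, so
\[
g(w,w_0)\ge\frac{1-\rho(w,w_0)^2}2=\frac{2y^*\im w_0}{|w-\bar w_0|^2}\ge\frac{q_k}{20}.
\]
The hyperbolic gradient of $g=g(\cdot,w_0)$ has length $\sinh g\ge g$.
With $\gamma=1+\theta\|f\|_\infty$, we therefore have
$\LL g^\gamma\ge\theta\|f\|_\infty g^\gamma$ away from $w_0$. So
$e^{-\theta\|f\|_\infty t}g(B_t)^\gamma$ is a bounded submartingale until
the path hits $D(w_0,1/2)$, where $g=\log2<1$, and it tends to $0$ if
this never happens. It follows that
\[
v(w)\ge(q_k/20)^\gamma\inf_{D(w_0,1/2)}v .
\]

Third, a point $w'\in D(w_0,1/2)$ has $\im w'\le\im z$. The Gaussian law
of $\log\im B_t$ then gives
$\int_T^\infty\PP_{w'}(B_t\in U)\,dt=O(\sqrt T)$. By Jensen's inequality
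and \eqref{channel},
\[
\log\frac1{v(w')}\le\theta\bigl(\EE_{w'}A_T(f)+O(\sqrt T)\bigr)
\le\theta(\alpha+o(1))T .
\]

Combining the three steps, we find that
\[
\log\frac1{v(z)}\le\theta(\alpha+o(1))T+\gamma(t_ks_k+\log20)
\]
uniformly in $z$. We divide by $T/L\ge s_k$ and recall that
$s_k\to\infty$, $t_k\to\kappa$, and $\gamma\to1$. This gives
$D^+_\delta(\Lambda)\le(1+\eta)\alpha+\kappa$. Since $\Lambda$ does not
depend on $\eta$, the proof is complete. \qed

\end{document}
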